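\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remk}[equation]{Remark}
\newtheorem{exmp}[equation]{Example}

\newcommand{\real}{\mathbb R}
\newcommand{\comp}{\mathbb C}
\newcommand{\zahl}{\mathbb Z}
\newcommand{\quot}{\mathbb Q}
\newcommand{\nat}{\mathbb N}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\uK}{\underline{\mathrm{K}}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Cst}{\mathrm{C}^*}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
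\newcommand{\au}{\approx_{\mathrm u}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title[Rokhlin actions of compact groups on Kirchberg algebras]{Rokhlin actions of arbitrary compact groups\\ on Kirchberg algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the actions of an arbitrary second countable compact group $G$ on unital Kirchberg algebras with the Rokhlin property, and those with the continuous Rokhlin property, and we determine the range of the invariant. For Lie groups and under the UCT, Rokhlin actions correspond to flat modules. We also prove that the Arano--Kubota decomposition $A\cong A^\alpha\otimes\mathcal O(G)$ holds for all continuous Rokhlin actions exactly when $G$ is an inverse limit of Hodgkin Lie groups.
\end{abstract}
\maketitle

\section{Introduction}
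A classification of group actions on operator algebras has two halves. One has to find an invariant which detects conjugacy, and one has to say which values it takes. For finite groups acting on UCT Kirchberg algebras with the Rokhlin property, both were done by Izumi \cite{Izu04a,Izu04b}. The invariant is the $G$-module $\K_*(A)$ with the unit class, and the modules that occur are the completely cohomologically trivial ones. Gir\'on Pacheco and Szab\'o \cite{GPS26} have recently extended this to $G$-kernels of finite groups.

The Rokhlin property for compact groups goes back to Hirshberg and Winter \cite{HW07}, and the first half of the classification is well understood. Two Rokhlin actions are conjugate as soon as they are approximately unitarily equivalent as maps $A\to C(G,A)$ \cite{AK17,BSV17,GKL19}. On Kirchberg algebras, equivariant $\KK$-theory is therefore a complete invariant \cite{AK17}, as it is for the isometrically shift-absorbing actions of Gabe and Szab\'o \cite{GS24}.

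For infinite compact groups, we know of two results on the second half. Gardella \cite{Gar25,Gar22} described the Rokhlin actions of the circle on UCT Kirchberg algebras by pure extensions, and singled out those with the continuous Rokhlin property. Arano and Kubota \cite{AK17} treated the continuous Rokhlin property for \emph{Hodgkin} Lie groups, that is, compact connected Lie groups with torsion-free fundamental group. They proved that such a $G$-$\Cst$-algebra $A$ is $\KK^G$-equivalent to $A^\alpha\otimes C(G)$, and that it is conjugate to $A^\alpha\otimes\cO(G)$ for a model action $\cO(G)$ if $A$ is a Kirchberg algebra. These results leave open the Rokhlin actions of $\mathbb T^2$ or $\mathrm{SU}(2)$, and the continuous Rokhlin actions of $\mathrm{SO}(3)$ or $\mathrm O(2)$.

The first main result of this paper (Theorem \ref{thm:main}) gives the range for both properties and for every second countable compact group, without the UCT. The invariant is the class of the action in $\KL(A,C(G,A))$. A unital class satisfying the identities of an action comes from a continuous Rokhlin action if and only if it has an equivariant left inverse in $\KL$-theory. It comes from a Rokhlin action if and only if it has such a left inverse with values in the sequence algebra. The main ingredient is an existence theorem for Rokhlin actions on arbitrary unital separable $\Cst$-algebras (Theorem \ref{thm:exist}), which complements the uniqueness theorem above.

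Under the UCT the answer becomes algebraic (Theorem \ref{thm:limit}). If $G$ is a Lie group, Rokhlin actions correspond bijectively to pointed countable flat modules over a category built from the $\K$-homology of $G$ (Theorem \ref{thm:flat}). If $G$ is a Hodgkin group of rank $\ell$, the invariant reduces to $\K_*(A)$, with the unit class, as a module over an exterior algebra on $d_1,\dots,d_\ell$. The only condition on this module $N$ is that $d_1\cdots d_\ell$ embeds $N/\sum d_iN$ as a pure subgroup of $N$ (Theorem \ref{thm:Hod}). Gardella's classification is the case of the circle, and the actions classified by Arano and Kubota are those for which the subgroup is a direct summand.

The second main result (Theorem \ref{thm:sharp}) determines exactly when the two theorems of Arano and Kubota hold. They hold if $G$ is an inverse limit of Hodgkin Lie groups. Every other compact group, for instance $\mathrm{SO}(3)$, has a continuous Rokhlin action on a UCT Kirchberg algebra $A$ with $A^\alpha\cong\cO_2$ and $\K_*(A)\neq0$.

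Several ideas are borrowed. We view the Rokhlin property as an approximate splitting, following Barlak and Szab\'o \cite{BS16}. The realization of modules as limits of induced ones follows Izumi's treatment of finite groups \cite{Izu04b}, and inductive limits of translation actions appear in \cite{Gar19}.

\section{Rokhlin properties for compact group actions}
In what follows $G$ is a second countable compact group. Apart from sequence and path algebras, $\Cst$-algebras are separable. Kirchberg algebras are unital. Convergence of maps is in the point-norm topology, and $\au$ denotes approximate unitary equivalence.

\subsection{Definitions and known results}
For a $\Cst$-algebra $B$, let $TB:=C(G,B)$ with the action $(\rho_gf)(h)=f(hg)$. We use the $\ast$-homomorphisms
\[
c\colon B\to TB,\qquad \varepsilon\colon TB\to B,\qquad \Delta\colon TB\to TTB
\]
given by $c(b)(g)=b$, $\varepsilon(f)=f(1)$ and $\Delta(f)(g)=\rho_gf$. An action $\alpha$ on $A$ is identified with the equivariant $\ast$-homomorphism $\alpha\colon A\to TA$, $\alpha(a)(g)=\alpha_g(a)$. For a completely positive map $r\colon TB\to A$ we put
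\[
\tilde r:=T(r)\Delta\colon TB\to TA,\qquad \tilde r(f)(g)=r(\rho_gf).
\]
The map $\tilde r$ is always equivariant, and $r$ is equivariant if and only if $\alpha r=\tilde r$.

Let $A_\infty:=\ell^\infty(A)/c_0(A)$, with the inclusion $\iota\colon A\to A_\infty$. Let $\ell^\infty_\alpha(A)$ and $\mathfrak T_\alpha A$ be the algebras of $G$-continuous elements of $\ell^\infty(A)$ and $C_b([0,\infty),A)$. Set $A_{\infty,\alpha}:=\ell^\infty_\alpha(A)/c_0(A)$ and $\mathfrak A_\alpha A:=\mathfrak T_\alpha A/C_0([0,\infty),A)$.

\begin{defn}
An action $\alpha$ on a unital $\Cst$-algebra $A$ has the \emph{Rokhlin property} if there is an equivariant unital $\ast$-homomorphism $\varphi\colon C(G)\to A_{\infty,\alpha}\cap A'$. It has the \emph{continuous Rokhlin property} if there is such a map into $\mathfrak A_\alpha A\cap A'$.
\end{defn}

The map $f\otimes a\mapsto f\cdot\alpha(a)$ identifies $C(G)\otimes A$, with the diagonal action, and $TA$. Hence $\varphi$ gives an equivariant unital $\ast$-homomorphism
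\begin{equation}\label{eq:av}
r\colon TA\to A_{\infty,\alpha}\quad(\text{respectively } r\colon TA\to\mathfrak A_\alpha A)
\end{equation}
such that $r\alpha$ is the inclusion of $A$. It has a unital completely positive (u.c.p.) lift. For nuclear $A$ this is the Choi--Effros theorem; for the general case see the proof of Theorem A of \cite{Gar22}. Averaging over $G$ makes the lift equivariant. It follows that $\alpha$ has the Rokhlin property if and only if there is an asymptotically multiplicative sequence of u.c.p.\ maps $r_n\colon TA\to A$ with
\begin{equation}\label{eq:Rok}
r_n\alpha\to\id_A,\qquad \alpha r_n-\tilde r_n\to0 .
\end{equation}
For the ``if'' part, restrict $r_n$ to the central subalgebra $C(G)$ and average over $G$.

The following rigidity theorem is due to Izumi for finite groups. For compact groups see Section 5 of \cite{BSV17}, and also Lemma 4.7 of \cite{AK17} and Section 5 of \cite{GKL19}.

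\begin{thm}\label{thm:rigid}
Let $(A,\alpha)$ and $(B,\beta)$ be unital $G$-$\Cst$-algebras, where $\beta$ has the Rokhlin property.
\begin{enumerate}
\item A unital $\ast$-homomorphism $\phi\colon A\to B$ with $\beta\phi\au T(\phi)\alpha$ is approximately unitarily equivalent to an equivariant one.
\item If two equivariant unital $\ast$-homomorphisms $A\to B$ are approximately unitarily equivalent, then the unitaries can be taken in $B^\beta$.
\item If $A=B$, $\alpha$ has the Rokhlin property and $\alpha\au\beta$ as maps $A\to TA$, then $\alpha$ and $\beta$ are conjugate.
\end{enumerate}
\end{thm}

\subsection{Existence of actions via intertwining}
The conditions \eqref{eq:Rok} make sense for any $\ast$-homomorphism $A\to TA$. We show that they produce an action even when they hold only up to unitaries.

\begin{thm}\label{thm:exist}
Let $A$ be a unital $\Cst$-algebra. A unital $\ast$-homomorphism $\theta\colon A\to TA$ is approximately unitarily equivalent to an action with the Rokhlin property if and only if there are an asymptotically multiplicative sequence of u.c.p.\ maps $r_n\colon TA\to A$ and unitaries $v_n\in TA$ such that
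\[
r_n\theta\to\id_A,\qquad \Ad(v_n)\theta r_n-\tilde r_n\to0 .
\]
\end{thm}
\begin{proof}
Suppose that $r_n$ and $v_n$ are given. Put $\theta_0:=\theta$. We choose increasing sequences of compact sets $X_k\subset A$ and of $G$-invariant compact sets $Y_k\subset TA$, both with dense union, together with u.c.p.\ maps $s_k\colon TA\to A$ and unitary conjugates $\theta_k$ of $\theta$, such that for $k\ge1$
\begin{itemize}
\item[(a)] $\theta_{k-1}(X_k)\subset Y_k$ and $s_k(Y_k)\subset X_{k+1}$,
\item[(b)] $\|s_k\theta_{k-1}(a)-a\|\le2^{-k}$ for $a\in X_k$,
\item[(c)] $\|\theta_ks_k(f)-\tilde s_k(f)\|\le2^{-k}$ and $\|s_k(ff')-s_k(f)s_k(f')\|\le 2^{-k}$ for $f,f'\in Y_k$.
\end{itemize}
Assume that $\theta_{k-1}=\Ad(v)\theta$, $X_k$ and $Y_k$ have been chosen. Take unitaries $w_n\in A$ with $\|w_n-r_n(v)\|\to0$, and set
\[
s_k:=\Ad(w_n^*)r_n,\qquad \theta_k:=\Ad\big(c(w_n)^*v_n\theta(w_n)\big)\theta .
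\]
As $n\to\infty$ we have $s_k\theta_{k-1}\to\id_A$ and
\[
\theta_ks_k-\tilde s_k=\Ad(c(w_n)^*)\big(\Ad(v_n)\theta r_n-\tilde r_n\big)\to 0,
\]
uniformly on compact sets. So (b) and (c) hold for large $n$.

We claim that $(\theta_k)$ converges. Let $f\in Y_k$. By (b) and (c), $\|s_{k+1}\tilde s_k(f)-s_k(f)\|\le2\cdot2^{-k}$. Applying this to every $\rho_gf$ and using the equivariance of $\tilde s_k$, we get
\[
\|\tilde s_{k+1}\tilde s_k(f)-\tilde s_k(f)\|\le2\cdot2^{-k}.
\]
Put $b:=s_k(f)\in X_{k+1}$. In the list
\[
\theta_{k+1}(b),\quad \theta_{k+1}s_{k+1}\theta_k(b),\quad \tilde s_{k+1}\theta_k(b),\quad \tilde s_{k+1}\tilde s_k(f),\quad \tilde s_k(f),\quad \theta_k(b),
\]
the consecutive distances are at most $\frac12,\frac12,1,2,1$ times $2^{-k}$. Every $a\in X_k$ is within $2^{-k}$ of $s_k(Y_k)$, so
\[
\|\theta_{k+1}(a)-\theta_k(a)\|\le7\cdot2^{-k}\qquad(a\in X_k).
\]
Hence $\theta_k$ converges to a unital $\ast$-homomorphism $\alpha\au\theta$. Moreover $\|\alpha(b)-\theta_{k+1}(b)\|\le7\cdot2^{-k}$, and therefore $\|\alpha s_k(f)-\tilde s_k(f)\|\le11\cdot2^{-k}$. Together with (b), this shows that $(s_k)$ satisfies \eqref{eq:Rok}.

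It remains to see that $\alpha_g(a):=\alpha(a)(g)$ is an action. By \eqref{eq:Rok} we have $\tilde s_k\alpha\to\alpha$, so $s_k(\rho_g\alpha(a))\to\alpha_g(a)$. In particular $\alpha_1=\id_A$, and
\[
\alpha(\alpha_g(a))=\lim_k\alpha s_k(\rho_g\alpha(a))=\lim_k\tilde s_k(\rho_g\alpha(a))=\lim_k\rho_g\tilde s_k\alpha(a)=\rho_g\alpha(a).
\]
Evaluation at $h$ gives $\alpha_h\alpha_g=\alpha_{hg}$.

Conversely, let $\alpha$ be a Rokhlin action with $\Ad(u_k)\theta\to\alpha$, and let $r_n$ satisfy \eqref{eq:Rok}. Take a sufficiently fast growing sequence $n(k)$ and unitaries $w_k$ with $\|w_k-r_{n(k)}(u_k)\|\to0$. Then $s_k:=\Ad(w_k^*)r_{n(k)}$ satisfies $s_k\theta\to\id_A$ and $\Ad(c(w_k)^*\alpha(w_k))\alpha s_k-\tilde s_k\to0$. In the last expression $\alpha s_k$ may be replaced by $\Ad(u_{m(k)})\theta s_k$ if $m(k)$ is large enough.
\end{proof}

\subsection{From sequences to paths}
The next criterion rests on the observation that two consecutive Rokhlin maps differ by a commutator.

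\begin{prp}\label{prp:path}
Let $(A,\alpha)$ be a unital $G$-$\Cst$-algebra with $A\cong A\otimes\cO_\infty$. Suppose that there are an equivariant unital $\ast$-homomorphism $r\colon TA\to A$ and unitaries $w_n\in A^\alpha$ with $\Ad(w_n)\to r\alpha$. Then $\alpha$ has the continuous Rokhlin property.
\end{prp}
\begin{proof}
Put $r_n:=\Ad(w_n^*)r$, $\sigma_n:=r_n\alpha$ and $\varphi_n:=r_n|_{C(G)}$. Then $\sigma_n\to\id_A$, and the range of $\varphi_n$ commutes with that of $\sigma_n$. So $(\varphi_n)$ is an asymptotically central sequence of equivariant $\ast$-homomorphisms.

Let $D:=(A^\alpha)_\infty\cap A'\subset A_\infty$. Take an asymptotically central sequence of unital embeddings $j_n\colon\cO_\infty\to A$. Then $cj_n$ is asymptotically central in $TA$ and has invariant range. Hence the embeddings $r_ncj_n\colon\cO_\infty\to A^\alpha$ are asymptotically central in $A$. By reindexing them, we see that any separable subalgebra of $D$ commutes with a unital copy of $\cO_\infty$ in $D$. Unital $\cO_\infty$-stable algebras are $\K_1$-injective (Lemma 2.1.7 of \cite{Phi00}). Thus every commutator of unitaries of $D$ is a product of exponentials in $D$.

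Let $b_n:=w_{n+1}^*w_n$. Choose $m(n)\ge n$ with $\|\Ad(w_{m(n)})(b_n)-r\alpha(b_n)\|<1/n$, and let $y_n:=w_n^*w_{m(n)}$. These sequences define unitaries $b,y\in D$, and $\|\sigma_n(b_n)-y_nb_ny_n^*\|<1/n$. The invariant unitaries $d_n:=b_n\sigma_n(b_n)^*$ therefore represent $byb^*y^*$, and they satisfy
\[
\Ad(d_n)\varphi_n=\Ad(b_n)\varphi_n=\varphi_{n+1}.
\]
Write $byb^*y^*$ as a product of exponentials, lift the exponents, and add one factor tending to $1$. This gives bounded self-adjoint sequences $(h^1_n),\dots,(h^l_n)$ in $A^\alpha$, asymptotically central in $A$, with $d_n=e^{ih_n^1}\cdots e^{ih_n^l}$ for large $n$. Now
\[
\varphi_{n+t}:=\Ad\big(e^{ith_n^1}\cdots e^{ith_n^l}\big)\varphi_n\qquad(0\le t\le1)
\]
is a continuous, asymptotically central path of equivariant unital $\ast$-homomorphisms.
\end{proof}

\section{Kirchberg $G$-algebras with the Rokhlin property}
In this section we determine the range of the invariant for arbitrary $G$, first in general and then under the UCT.

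\subsection{Preliminaries on $\KL$-theory}
Kasparov products are written as compositions. The group $\KL(C,D)$ is the quotient of $\KK(C,D)$ by the closure of zero \cite{Dad05}. Products and the functor $T$ descend to $\KL$. For nonseparable $D$, both groups are defined as inductive limits over the separable subalgebras. A $\ast$-homomorphism is \emph{full} if the image of each nonzero element generates the target as an ideal. We use the Kirchberg--Phillips theorem in the following form (Theorems A, B and 8.10 of \cite{Gab24}).

\begin{thm}\label{thm:KP}
Let $C$ be unital and nuclear, and let $D$ be unital and $\cO_\infty$-stable. Every $y\in\KK(C,D)$ with $y[1_C]=[1_D]$ is the class of a unital full $\ast$-homomorphism. Two unital full $\ast$-homomorphisms $C\to D$ are approximately unitarily equivalent if and only if they agree in $\KL(C,D)$.
\end{thm}

By Elliott's intertwining, a $\KL$-equivalence between Kirchberg algebras which preserves the unit classes is the class of an isomorphism.

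\begin{defn}
A \emph{$\KL$-action} of $G$ on $A$ is a class $x\in\KL(A,TA)$ with $[\varepsilon]x=\id_A$ and $T(x)x=[\Delta]x$. It is \emph{unital} if $x[1_A]=[1_{TA}]$. A \emph{morphism} $(A,x)\to(B,x')$ is a class $y\in\KL(A,B)$ with $x'y=T(y)x$. We call $x$ \emph{split} if there is a morphism $y\colon(TA,[\Delta])\to(A,x)$ with $yx=\id_A$.
\end{defn}

An action $\alpha$ gives the $\KL$-action $[\alpha]$, and equivariant $\ast$-homomorphisms give morphisms. We record three formal facts.
\begin{itemize}
\item The morphisms $y\colon(A,x)\to TB$ are exactly the classes $\tilde z:=T(z)x$ with $z\in\KL(A,B)$. Here $z=[\varepsilon]y$.
\item The $\KL$-action on $TB$ is split, by $T(\varepsilon)$.
\item A retract of a split $\KL$-action is split. Indeed, if $i\colon A\to B$ and $j\colon B\to A$ are morphisms with $ji=\id_A$, and $y$ splits $B$, then $jyT(i)$ splits $A$.
\end{itemize}

Let $\kappa\colon T(A_\infty)=C(G)\otimes A_\infty\to(TA)_\infty$ be the canonical map.

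\begin{defn}
Let $x$ be a unital $\KL$-action on a Kirchberg algebra $A$, represented by a unital $\ast$-homomorphism $\theta\colon A\to TA$. We call $x$ \emph{approximately split} if there is $y\in\KL(TA,A_\infty)$ with
\[
yx=[\iota]\in\KL(A,A_\infty),\qquad [\theta_\infty]y=[\kappa]T(y)[\Delta]\in\KL(TA,(TA)_\infty).
\]
\end{defn}

This does not depend on $\theta$. Indeed, for two representatives the maps $A_\infty\to(TA)_\infty$ are unitarily equivalent on every separable subalgebra. A split unital $\KL$-action is approximately split, as one sees by composing with $[\iota]$.

\subsection{Classification}
Part (1) of the next theorem is essentially contained in the proof of Proposition 4.8 of \cite{AK17}. Parts (2) and (3) are new.

\begin{thm}\label{thm:main}
Let $G$ be a second countable compact group.
\begin{enumerate}
\item Two Kirchberg $G$-algebras with the Rokhlin property are conjugate if and only if there is an isomorphism of their $\KL$-actions preserving the unit classes.
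\item A unital $\KL$-action on a Kirchberg algebra is the class of an action with the Rokhlin property if and only if it is approximately split.
\item It is the class of an action with the continuous Rokhlin property if and only if it is split.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Lift an isomorphism $(A,[\alpha])\to(B,[\beta])$ to a $\ast$-isomorphism $\phi$. The maps $T(\phi)\alpha\phi^{-1}$ and $\beta$ have the same $\KL$-class. They are full, since they are unital and $B$ is simple. Now apply Theorems \ref{thm:KP} and \ref{thm:rigid} (3). The converse is clear.

(2) For a Rokhlin action, take the class of the map $r$ in \eqref{eq:av}.

Conversely, let $\theta$ and $y$ be as in the definition. Any separable subalgebra of $A_\infty$ or $(TA)_\infty$ commutes with a unital copy of $\cO_\infty$, and so it lies in a separable unital $\cO_\infty$-stable subalgebra. Hence Theorem \ref{thm:KP} is available for these targets. In them, approximate unitary equivalence of maps with separable domain implies unitary equivalence.

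We have $y[1]=yx[1]=[1]$. So $y$ is represented by a unital full $\ast$-homomorphism $r\colon TA\to D$ into a separable unital subalgebra $D\subset A_\infty$. Since $[r\theta]=[\iota]$, after conjugating $r$ and $D$ by a unitary we have $r\theta=\iota$. For $f\ne0$, all values $r(\rho_gf)$ of $\tilde r(f)$ are full in $D$. Thus $\tilde r\colon TA\to TD$ is full. Consequently $\theta_\infty r$ and $\kappa\tilde r$ are unital full maps with the same $\KL$-class, and $\Ad(v)\theta_\infty r=\kappa\tilde r$ for a unitary $v\in(TA)_\infty$. Lift $v$ to unitaries $v_n$, and lift $r$ to u.c.p.\ maps $r_n$ by the Choi--Effros theorem. Then $(\tilde r_n)$ lifts $\kappa\tilde r$. Theorem \ref{thm:exist} gives a Rokhlin action $\alpha\au\theta$.

(3) Let $y$ split $x$. By (2), $x=[\alpha]$ for a Rokhlin action $\alpha$. Represent $y$ by a unital full $\ast$-homomorphism $r\colon TA\to A$. As above $\alpha r\au\tilde r$, so we may take $r$ equivariant by Theorem \ref{thm:rigid} (1). Since $[r\alpha]=\id_A$, we have $r\alpha\au\id_A$, through invariant unitaries by Theorem \ref{thm:rigid} (2). Proposition \ref{prp:path} shows that $\alpha$ has the continuous Rokhlin property.

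Conversely, let $r\colon TA\to\mathfrak A_\alpha A$ be as in \eqref{eq:av} (compare Theorem 2.8 of \cite{AK17}). Form the $G$-$\Cst$-algebra
\begin{equation}\label{eq:pull}
E(r):=\{(f,b)\in TA\oplus\mathfrak T_\alpha A\mid b\text{ lifts }r(f)\}.
\end{equation}
The projection $q\colon E(r)\to TA$ is equivariantly semisplit with contractible kernel $C_0([0,\infty),A)$, so it is a $\KK^G$-equivalence. Put $\ev_0(f,b):=b(0)$. Then $y:=[\ev_0][q]^{-1}$ is a morphism. The $\ast$-homomorphism $a\mapsto(\alpha(a),a)$ shows that $y[\alpha]=\id_A$.
\end{proof}

\begin{remk}
By (1) and (3), a Rokhlin action $\alpha$ on a Kirchberg algebra has the continuous Rokhlin property if and only if $[\alpha]$ is split. Classes in $\KK^G$ restrict to morphisms. So this removes the UCT from Proposition 4.10 of \cite{AK17}, and it weakens the splitting required there from $\KK^G$ to $\KL$.
\end{remk}

\begin{exmp}
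Take the Kirchberg algebra which is unitally $\KK$-equivalent to $C(G)$, and transport the split $\KL$-action $[\Delta]$ to it. Theorem \ref{thm:main} gives a Kirchberg $G$-algebra $\cO(G)$ with the continuous Rokhlin property, unique up to conjugacy. For Hodgkin groups it is the model action of \cite{AK17}.
\end{exmp}

\subsection{The model actions}
Let $\cF$ be the category of nuclear UCT algebras with finitely generated $\K$-theory, with $\KK$-classes as morphisms. Each $F\in\cF$ is a finite sum of objects with cyclic $\K$-theory, and it has a dual $F^\vee\in\cF$ with $\KL(F,-)=\KK(F,-)\cong\K_0(F^\vee\otimes-)$. In particular $\KK(F,-)$ commutes with inductive limits and has six-term sequences for all extensions.

We regard the total $\K$-theory of $A$ as the functor $\uK(A):=\K_0(A\otimes-)$ on $\cF$. Its elements are thus the $\KK$-classes from objects of $\cF$ to $A$. If $A$ is nuclear and satisfies the UCT, the universal multicoefficient theorem \cite{DL96,Dad05} says that
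\begin{equation}\label{eq:UMCT}
\KL(A,B)\cong\Hom_{\cF}(\uK(A),\uK(B)).
\end{equation}

By a \emph{Lie approximation} of $G$ we mean a sequence of Lie quotients $G_k=G/N_k$ with $N_k$ decreasing to $\{1\}$. If $G$ is itself a Lie group, then $G_k=G$ for large $k$.

\begin{defn}
A \emph{standard system} consists of a Lie approximation $(G_k)$, algebras $Q_k=C(G_k,F_k)$ with $F_k\in\cF$, and arbitrary classes $z_k\in\KK(Q_k,F_{k+1})$. Its connecting morphisms are
\[
\tilde z_k:=(\id_{C(G_{k+1})}\otimes z_k)[\delta_k]\in\KK(Q_k,Q_{k+1}),
\]
where $\delta_k\colon Q_k\to C(G_{k+1},Q_k)$ is the translation action. A $\KL$-action $(A,x)$ is a \emph{limit} of the system if there are morphisms $j_k\colon Q_k\to A$ with $j_{k+1}\tilde z_k=j_k$ which induce $\varinjlim\uK(Q_k)\cong\uK(A)$. An element of $\varinjlim\K_0(Q_k)$ is \emph{invariant} if it has a representative $v\in\K_0(Q_k)$ with $[\delta_k]v=[c]v$.
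\end{defn}

\begin{lem}\label{lem:model}
For every standard system and every invariant element $u$, there is a UCT Kirchberg $G$-algebra $(B,\beta)$ with the Rokhlin property which is a limit of the system and has $[1_B]=u$. It satisfies $\K_*(B^\beta)=\varinjlim(\K_*(F_k),z_k[c])$.
\end{lem}
\begin{proof}
If $[\delta_k]v=[c]v$, then $\tilde z_kv=[c]z_kv$. So after discarding finitely many terms, $u$ is represented by classes $[c]u_k$ with $u_k\in\K_0(F_k)$ and $z_k[c]u_k=u_{k+1}$. Replace $F_k$ by a $\KK$-equivalent Kirchberg algebra with unit class $u_k$. By Theorem \ref{thm:KP}, $z_k$ is represented by a unital embedding $r_k\colon Q_k\to F_{k+1}$. Then $\tilde z_k$ is represented by the equivariant full $\ast$-homomorphism $\tilde r_k(f)(g):=r_k(\rho_gf)$.

The $G$-$\Cst$-algebra $B:=\varinjlim(Q_k,\tilde r_k)$ is simple because the connecting maps are full. Nuclearity, the UCT and $\cO_\infty$-stability pass to inductive limits, so $B$ is a UCT Kirchberg algebra. Averaging over $N_k$ gives equivariant u.c.p.\ maps $C(G)\to C(G_k)\subset Q_k$. These are asymptotically multiplicative and asymptotically central in $B$, which proves the Rokhlin property. Finally, $B^\beta=\varinjlim(F_k,r_kc)$.
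\end{proof}

\begin{thm}\label{thm:limit}
A unital $\KL$-action on a UCT Kirchberg algebra $A$ is the class of a Rokhlin action if and only if it is a limit of a standard system. In particular, every Rokhlin action on $A$ is conjugate to an inductive limit of translation actions on algebras $C(G_k,F_k)$.
\end{thm}
\begin{proof}
Let $(A,x)$ be a limit. Since $\K_0(TA)=\varinjlim\K_0(C(G_{k+1},Q_k))$ and $x$ is unital, $[1_A]$ is invariant. Let $B$ be given by Lemma \ref{lem:model}. By \eqref{eq:UMCT} there is a unit preserving $\KL$-equivalence $B\to A$ compatible with the maps from the $Q_k$. It is a morphism, since a $\KL$-class with source $B$ is determined by its restrictions to the $Q_k$. Lifting it to an isomorphism, we obtain a Rokhlin action in the class $x$. By Theorem \ref{thm:main} (1), every Rokhlin action in this class is conjugate to $B$.

Conversely, let $\alpha$ be a Rokhlin action. Write $A=\varinjlim F_k$ with $F_k\in\cF$ (Proposition 8.4.13 of \cite{Ror02}), and fix a Lie approximation. Then $TA$ is the inductive limit of the algebras $Q_k:=C(G_k,F_k)\in\cF$, with equivariant maps $t_k\colon Q_k\to TA$. Let $r\colon TA\to A_{\infty,\alpha}$ be as in \eqref{eq:av}.

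For $P\in\cF$, the map $\KK_*(P,c_0(A))=\bigoplus_n\KK_*(P,A)\to\KK_*(P,\ell^\infty_\alpha(A))$ is injective. Hence $[rt_k]$ lifts to $\KK(Q_k,\ell^\infty_\alpha(A))$. Let $y_{k,n}\in\KK(Q_k,A)$ be the coordinates of a lift. If a class from $P$ to $\ell^\infty_\alpha(A)$ or $T\ell^\infty_\alpha(A)$ vanishes in the quotient, then it comes from $c_0(A)$ or $c_0(TA)$, so almost all its coordinates vanish. Since $rt_k$ is equivariant and $r\alpha=\iota$, this proves the following.
\begin{itemize}
\item[(i)] For large $n$, the class $y_{k,n}$ is a morphism.
\item[(ii)] If $P\in\cF$, and $h\in\KK(P,A)$ and $i\in\KK(P,Q_k)$ satisfy $[t_k]i=[\alpha]h$, then $y_{k,n}i=h$ for large $n$.
\end{itemize}

Now let $j\colon Q_k\to A$ be a morphism, and let $S\subset\ker\uK(j)$ and $S'\subset\uK(A)$ be finite sets. Lift $j$ to $z\in\KK(Q_k,F_l)$ for some $l>k$. The associated morphism $\tilde z\colon Q_k\to Q_l$ satisfies $[t_l]\tilde z=[\alpha]j$, because $j$ is a morphism. After increasing $l$, we may therefore assume that $\tilde z$ kills $S$, and also that $[\alpha]S'$ lies in the image of $\uK(t_l)$. By (i) and (ii), for large $n$ the class $j':=y_{l,n}$ is a morphism, $j'\tilde z=j$, and the image of $\uK(j')$ contains $S'$.

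We iterate this step, starting from $j=0$. All the groups involved are countable, and $\cF$ has countably many isomorphism classes. So the finite sets can be chosen in such a way that every element of $\uK(A)$ is eventually reached and every element of every kernel is eventually killed. This exhibits $(A,[\alpha])$ as a limit.
\end{proof}

\section{Rokhlin actions of compact Lie groups}
In this section $G$ is a compact Lie group, so that $C(G)\in\cF$, and we take $G_k=G$ in standard systems.

\subsection{Flat modules}
Define an additive category $\cR_G$ with the same objects as $\cF$ by
\[
\cR_G(F,F'):=\KK(TF,F'),\qquad \lambda'*\lambda:=\lambda'\,T(\lambda)\,[\mu],
\]
where $\mu(f)(g')(g)=f(g'g)$. This is the Pontryagin product on the $\K$-homology of $G$ with coefficients. Composition with $[\varepsilon]$ gives a functor $\cF\to\cR_G$.

An \emph{$\cR_G$-module} is an additive functor from $\cR_G$ to abelian groups. A module is flat if and only if it is a filtered colimit of representable ones \cite{OR70}. If its values are countable, a sequence suffices. We call it \emph{relatively projective} if it is a direct summand of an induced module $\cR_G\otimes_\cF N$.

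A $\KL$-action $x$ on $A$ makes $\uK(A)$ an $\cR_G$-module, where $\lambda$ acts by
\[
\K_0(A\otimes F)\xrightarrow{\,x\otimes\id\,}\K_0(TA\otimes F)=\K_0(A\otimes TF)\xrightarrow{\,\id\otimes\lambda\,}\K_0(A\otimes F').
\]
The first arrow is itself the action of $\id_{TF}\in\cR_G(F,TF)$. So by \eqref{eq:UMCT}, the morphisms between $\KL$-actions on nuclear UCT algebras are exactly the $\cR_G$-linear maps. For a module $M$, we call $u\in M(\comp)$ \emph{invariant} if the two elements $\id$ and $[c\varepsilon]$ of $\cR_G(\comp,C(G))$ agree on $u$.

\begin{lem}\label{lem:PD}
Let $d=\dim G$ and let $B$ be a nuclear UCT algebra. Then $\cR_G\otimes_\cF\uK(B)\cong\uK(TS^dB)$, where $S$ denotes suspension. In particular, the representable $\cR_G$-modules are exactly the modules $\uK(TF)$ with $F\in\cF$.
\end{lem}
\begin{proof}
Let $b\in\K_0(S^dC(G))$ be the Bott class of a small ball around $1\in G$. The product with $b$ is an $\cF$-linear map $\uK(B)\to\uK(TS^dB)$. It extends to an $\cR_G$-linear map on the induced module, natural for $\KK$-classes. Both sides commute with inductive limits, so we may assume that $B=F^\vee$ with $F\in\cF$. Then the induced module is $\cR_G(F,-)$, and our map
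\[
\KK(C(G)\otimes F,F')\to\K_0(S^dC(G)\otimes F^\vee\otimes F')
\]
is the product with $[\Delta]b$ and the duality class of $F$. Now $[\Delta]b$ is a Thom class of the submanifold $\{hg=1\}$ of $G\times G$, which becomes the diagonal after inverting one coordinate. So the map is bijective by Poincar\'e duality for the closed parallelizable manifold $G$ (Section 4 of \cite{Kas88}).
\end{proof}

\begin{thm}\label{thm:flat}
Let $G$ be a compact Lie group. Then $(A,\alpha)\mapsto(\uK(A),[1_A])$ is a bijection from the conjugacy classes of UCT Kirchberg $G$-algebras with the Rokhlin property onto the isomorphism classes of pairs $(M,u)$, where $M$ is a countable flat $\cR_G$-module and $u\in M(\comp)$ is invariant. The action has the continuous Rokhlin property if and only if $M$ is also relatively projective.
\end{thm}
\begin{proof}
The map is injective by Theorem \ref{thm:main} (1). By Lemma \ref{lem:PD}, sequences of representable modules are the same as standard systems, and the two notions of invariant element agree. So the range is given by Theorem \ref{thm:limit} and Lemma \ref{lem:model}.

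If $[\alpha]$ is split, then $\uK(A)$ is a summand of $\uK(TA)$, which is induced by Lemma \ref{lem:PD}. If $\uK(A)$ is relatively projective, then the counit $\cR_G\otimes_\cF\uK(A)\to\uK(A)$ splits. In that case $(A,[\alpha])$ is a retract of $TS^dA$, and hence it is split. Now apply Theorem \ref{thm:main}.
\end{proof}

The next corollary was known for finite groups \cite{AK17} and for the circle \cite{Gar22}.

\begin{cor}
A Rokhlin action of a compact Lie group on a UCT Kirchberg algebra with finitely generated $\K$-theory has the continuous Rokhlin property.
\end{cor}
\begin{proof}
Write $(A,[\alpha])$ as a limit of a standard system. Since $A\in\cF$, there is $i\in\KK(A,Q_k)$ with $j_ki=\id_A$. The class $[\Delta]i-T(i)[\alpha]$ vanishes in $\KK(A,TA)=\varinjlim\KK(A,TQ_k)$. So $i$ is a morphism after increasing $k$, and $A$ is a retract of $Q_k$.
\end{proof}

\subsection{Hodgkin Lie groups}
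Let $G$ be a Hodgkin group of rank $\ell$. By Theorem A of \cite{Hod67}, $\K^*(G)$ is an exterior Hopf algebra over $\zahl$ on $\ell$ odd primitive generators. Hence so is its dual, the Pontryagin ring
\[
\Lambda:=\KK_*(C(G),\comp)=\textstyle\bigwedge(d_1,\dots,d_\ell).
\]
Let $I$ be the augmentation ideal and let $\omega:=d_1\cdots d_\ell$. All $\Lambda$-modules are $\zahl/2$-graded. For such a module $N$, multiplication by $\omega$ induces a homomorphism $\bar\omega\colon N/IN\to N$.

We call a module \emph{induced} if it is isomorphic to $\Lambda\otimes H$ for a graded abelian group $H$. The module $\Hom(\Lambda,\zahl)$ is free on the functional dual to $\omega$, so these are also the modules $\Hom(\Lambda,H)$. In an induced module $N$, the subgroup annihilated by $I$ is $\omega N$.

\begin{lem}\label{lem:alg}
Let $N$ be a $\Lambda$-module.
\begin{enumerate}
\item The map $\bar\omega$ is split injective if and only if $N$ is induced.
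\item If $N$ is countable, then $\bar\omega$ is injective with pure image if and only if $N$ is the inductive limit of a sequence of finitely generated induced modules.
\end{enumerate}
\end{lem}
\begin{proof}
Both ``if'' parts are clear.

(1) Let $p\colon N\to H:=N/IN$ be a homogeneous left inverse of $\bar\omega$. Define the module map $\tilde p\colon N\to\Hom(\Lambda,H)$ by $\tilde p(n)(\lambda)=p(\lambda n)$. Modulo $I$ it is the identity of $H$, so it is surjective because $I$ is nilpotent. Suppose that $n\in I^kN$ lies in its kernel, and write $n=\sum_{|J|=k}d_Jn_J$ with monomials $d_J$. The complementary monomial satisfies $d_{J^c}n=\pm\omega n_J$. Applying $p$ gives $n_J\in IN$, so $n\in I^{k+1}N$. By induction $n=0$.

(2) Write $N_\infty:=\prod_\nat N/\bigoplus_\nat N$. The map $\bar\omega$ of this module is again a pure injection. Its domain $(N/IN)_\infty$ is algebraically compact (Section 42 of \cite{Fuc70}), so it splits, and $N_\infty$ is induced by (1).

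Let $P\subset N$ be a finitely generated submodule. The diagonal map $P\to N_\infty$ factors through a finitely generated induced module $P'$. Both $P$ and $P'$ are finitely presented, so $\Hom_\Lambda(-,N_\infty)=\Hom_\Lambda(-,N)_\infty$ on them. Taking a large coordinate, we see that the inclusion $P\to N$ factors through $P'$. Now enlarge $P$ so that it contains the image of $P'$ and the next element of an enumeration of $N$, and repeat. The resulting sequence of modules $P'$ has limit $N$.
\end{proof}

A $\KL$-action $x$ on $A$ lets $\lambda\in\Lambda$ act by $(\id_A\otimes\lambda)x\in\KL_*(A,A)$. In particular $\K_*(A)$ is a $\Lambda$-module, and $\K_*(TB)=\Hom(\Lambda,\K_*(B))$. The algebra $C(G)$ is $\KK$-equivalent to a finite sum of copies of $\comp$ and $C_0(\real)$. Hence a $\KL$-class is a morphism if and only if it commutes with $\Lambda$, and $u\in\K_0(A)$ is invariant if and only if $Iu=0$.

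\begin{thm}\label{thm:Hod}
Let $G$ be a Hodgkin Lie group. Then $(A,\alpha)\mapsto(\K_*(A),[1_A])$ is a bijection from the conjugacy classes of UCT Kirchberg $G$-algebras with the Rokhlin property onto the isomorphism classes of pairs $(N,u)$ such that
\begin{itemize}
\item $N$ is a countable $\Lambda$-module and $\bar\omega\colon N/IN\to N$ is injective with pure image,
\item $u\in N_0$ and $Iu=0$.
\end{itemize}
We have $\K_*(A^\alpha)\cong\omega N$. The action has the continuous Rokhlin property if and only if the group $\omega N$ is a direct summand of $N$.
\end{thm}
\begin{proof}
A module map $\K_*(TF)\to\K_*(TF')=\Hom(\Lambda,\K_*(F'))$ is determined by its composite with $\varepsilon_*$. By the UCT, it is therefore induced by some $\tilde z$. Thus every sequence of finitely generated induced modules is the $\K$-theory of a standard system. The description of the range now follows from Theorem \ref{thm:limit} and Lemmas \ref{lem:model} and \ref{lem:alg}. So does the formula for $\K_*(A^\alpha)$, because $c_*\K_*(F)=\omega\K_*(TF)$.

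For injectivity, let $A$ and $B$ be two such $G$-algebras. We show that every module map $\K_*(A)\to\K_*(B)$ lifts to a morphism. A lift of an isomorphism is invertible by the UCT, so Theorem \ref{thm:main} (1) then applies.

Write $A$ as a limit of a standard system $(Q_k)$, and consider the UCT sequences
\[
0\to X_k\to\KK_*(Q_k,B)\to\Hom(\K_*(Q_k),\K_*(B))\to0,
\]
where $X_k=\Ext(\K_*(Q_k),\K_*(B))$. They form an inverse system of exact sequences of $\Lambda$-modules for the action $d_i\cdot y:=d_iy-(-1)^{|y|}yd_i$. The elements of degree zero annihilated by $I$ are the morphisms in the middle term, and the module maps in the last term.

Since $\K^*(G)$ is a free $\Lambda$-module of rank one, $Q_k$ is isomorphic in $\KK$ to $\Lambda\otimes S^\ell F_k$, compatibly with $\Lambda$. So each of the three terms has the form $\Hom(\Lambda,V)$, with the diagonal action, for a $\Lambda$-module $V$. Such a module is induced, by the tensor identity for the Hopf algebra $\Lambda$. In each term, therefore, the subgroup annihilated by $I$ is the image of $\omega$. It follows that these subgroups form exact sequences, with first terms $\omega X_k$.

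The system $(X_k)$ satisfies the Mittag-Leffler condition. Indeed, $\Ext(-,\K_*(B))$ turns injections into surjections, so the image of $X_m\to X_k$ depends only on the kernel of $\K_*(Q_k)\to\K_*(Q_m)$. These kernels stabilize because $\K_*(Q_k)$ is finitely generated. The quotient system $(\omega X_k)$ is then Mittag-Leffler too, and its $\varprojlim^1$ vanishes. Hence a module map $\K_*(A)\to\K_*(B)$ lifts to a compatible family of morphisms $Q_k\to B$. This family is an $\cR_G$-linear map $\uK(A)\to\uK(B)$, that is, a morphism.

If $[\alpha]$ is split, then $N$ is a summand of the induced module $\K_*(TA)$, so $\bar\omega$ splits. Conversely, if $\bar\omega$ splits, then $N\cong\Hom(\Lambda,H)$ by Lemma \ref{lem:alg}, and $u$ corresponds to an element of $H_0$. Let $B$ be the UCT Kirchberg algebra with this pointed $\K$-theory $H$. Then $B\otimes\cO(G)$ has the continuous Rokhlin property and has the same invariant as $A$.
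\end{proof}

\begin{remk}
The answer depends only on the rank of $G$. For $\ell=1$ it is a pure extension $0\to d_1N\to N\to d_1N\to0$, which for $G=\mathbb T$ is the invariant of \cite{Gar25}. So the Rokhlin actions of $\mathrm{SU}(2)$ on a given UCT Kirchberg algebra correspond bijectively, up to conjugacy, to those of the circle.
\end{remk}

\section{Hodgkin condition vs.\ tensor product decomposition}
We return to arbitrary compact groups. Call $G$ \emph{pro-Hodgkin} if it has a Lie approximation by Hodgkin groups. A Lie group is pro-Hodgkin if and only if it is Hodgkin. Other examples are solenoids, $\mathbb T^\infty$ and $\prod_n\mathrm{SU}(n)$.

\begin{thm}\label{thm:sharp}
For a second countable compact group $G$, the following are equivalent.
\begin{enumerate}
\item The group $G$ is pro-Hodgkin.
\item Every unital $G$-$\Cst$-algebra $A$ with the continuous Rokhlin property is $\KK^G$-equivalent to $A^\alpha\otimes C(G)$.
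\item Every Kirchberg $G$-algebra $A$ with the continuous Rokhlin property is conjugate to $A^\alpha\otimes\cO(G)$.
\item Every UCT Kirchberg $G$-algebra $A$ with the continuous Rokhlin property and $A^\alpha\cong\cO_2$ has $\K_*(A)=0$.
\end{enumerate}
\end{thm}

We need three lemmas. The first reduces the construction of counterexamples to that of idempotents.

\begin{lem}\label{lem:idem}
Let $F$ be a UCT Kirchberg algebra with $[1_F]=0$. If there is a nonzero idempotent morphism $e\colon TF\to TF$ with $e[c]=0$, then condition (4) fails.
\end{lem}
\begin{proof}
Represent $[\varepsilon]e$ by a unital embedding $r\colon TF\to F$, so that $[\tilde r]=e$. As in Lemma \ref{lem:model}, $A:=\varinjlim(TF,\tilde r)$ is a UCT Kirchberg $G$-algebra with the Rokhlin property. We have $\uK(A)\cong e\uK(TF)\neq0$, and so $\K_*(A)\ne0$.

Let $j\colon TF\to A$ be the canonical morphism. By \eqref{eq:UMCT} there is $i\in\KL(A,TF)$ with $ij=e$ and $ji=\id_A$. Then $[\Delta]ij=T(e)[\Delta]=T(i)[\alpha]j$, so $i$ is a morphism. Thus $A$ is a retract of $TF$, and it has the continuous Rokhlin property by Theorem \ref{thm:main}. Finally, $A^\alpha=\varinjlim(F,rc)$ is a UCT Kirchberg algebra. Its $\K$-theory vanishes because $[rc]=0$, so $A^\alpha\cong\cO_2$.
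\end{proof}

For a prime $p$, let $F^{(p)}$ be the UCT Kirchberg algebra with $\K_0=\zahl/p$, $\K_1=0$ and unit class zero. Note that $\KK(F^{(p)},F^{(p)})=\zahl/p$. We write $\K^0(X;\zahl/p):=\K_0(C(X)\otimes F^{(p)})$. The proof of the next lemma is a $\KK$-theoretic form of the classical Koszul complex computation of the $\K$-theory of homogeneous spaces, due to Hodgkin.

\begin{lem}\label{lem:Kos}
Let $H$ be a simply connected compact Lie group, $\pi$ a central $p$-subgroup and $\chi$ a nontrivial character of $\pi$. Then the line bundle $H\times_\pi\comp_\chi$ and the trivial line bundle have distinct classes in $\K^0(H/\pi;\zahl/p)$.
\end{lem}
\begin{proof}
The ring $R(H)=\KK^H(\comp,\comp)$ is a polynomial ring in the elements $a_i:=[V_i]-\dim V_i$, where $V_i$ are the fundamental representations. Let $u_i\colon\comp\to C_i$ be a cone of $a_i$ in the triangulated category $\KK^H$. Put $C:=\bigotimes C_i$ and $u:=\bigotimes u_i$. As $(a_i)$ is a regular sequence, $\K^H_*(C)=\zahl$ is generated by $u$.

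Each $a_i$ vanishes nonequivariantly, so $u$ has a left inverse in $\KK(C,\comp)\cong\KK^H(C,C(H))$. The corresponding class $s\in\KK^H(C,C(H))$ sends $u$ to the unit class. So it is an isomorphism on $\K_*^H$. Both crossed products satisfy the UCT, and hence $H\ltimes s$ is a $\KK$-equivalence. For a Hodgkin group this implies that $s$ is a $\KK^H$-equivalence (\cite{MN07}, see Proposition 3.1 of \cite{AK17}).

The group $\pi$ acts on $V_i$ by a character $\chi_i$, and $\chi_i^{\dim V_i}=1$ because $\det V_i$ is trivial. So either $\chi_i=1$ or $p$ divides $\dim V_i$. In both cases $a_i|_\pi=(\dim V_i)(\chi_i-1)$ is divisible by $p$, and thus $a_i\otimes\id_{F^{(p)}}=0$ in $\KK^\pi$. Therefore $u\otimes\id_{F^{(p)}}$ has a left inverse in $\KK^\pi$, and so does the unital inclusion $F^{(p)}\to C(H)\otimes F^{(p)}$. Applying $\K^\pi_0$, we find that the associated bundle map $R(\pi)/p\to\K^0(H/\pi;\zahl/p)$ is injective.
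\end{proof}

\begin{lem}\label{lem:line}
Let $G$ be connected and not pro-Hodgkin. Then there are a prime $p$ and a line bundle $L$ on $G$ such that $[L]\neq1$ in $\K^0(G;\zahl/p)$ and the pull-back of $L$ by the multiplication is $L\boxtimes L$.
\end{lem}
\begin{proof}
We use the structure theory of compact connected groups (Chapter 9 of \cite{HM}). The commutator subgroup is $G'=\Sigma/D$, where $\Sigma=\prod_i\Sigma_i$ is an at most countable product of simply connected simple compact Lie groups and $D$ is a closed central subgroup. Moreover $G=Z(G)G'$ and $G/Z(G)=\prod\Sigma_i/Z(\Sigma_i)$. Put $H_n:=\prod_{i\le n}\Sigma_i$.

Suppose that $D$ is trivial, and let $G/N$ be a Lie quotient. Lie groups have no small subgroups, so $N$ contains $K:=\prod_{i>n}\Sigma_i$ for some $n$. The commutator subgroup of $G/K$ is the Lie group $H_n$. For the same reason, there is a Lie quotient $G/N'$ with $K\subset N'\subset N$ such that $N'/K$ meets $H_n$ trivially. Then $G/N'$ has simply connected commutator subgroup, so it is Hodgkin. This makes $G$ pro-Hodgkin, contrary to the assumption.

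Hence the profinite abelian group $D$ has a nontrivial Sylow subgroup $D_p$. After renumbering, some character $\chi$ of $Z(\Sigma_1)$ is nontrivial on the image of $D_p$. Let $L$ be the pull-back of $\Sigma_1\times_{Z(\Sigma_1)}\comp_\chi$ by $G\to\Sigma_1/Z(\Sigma_1)$. The multiplication of $\Sigma_1$ gives the second assertion.

For the first, pull $L$ back to $\Sigma/D_p=\varprojlim H_n/\pi_n$, where $\pi_n$ is the image of $D_p$. By Lemma \ref{lem:Kos}, its class differs from $1$ at every stage. By continuity of $\K$-theory, it differs from $1$ in the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Assume (1), and let $G/N_k$ be a Lie approximation by Hodgkin groups. Let $A$ have the continuous Rokhlin property. Restrict the map \eqref{eq:av} to $T(A^\alpha)=A^\alpha\otimes C(G)$, and form the pull-back as in \eqref{eq:pull}. We obtain equivariant unital $\ast$-homomorphisms
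\[
A^\alpha\otimes C(G)\xleftarrow{\ q\ }E\xrightarrow{\ \ev_0\ }A,
\]
where $q$ is a $\KK^G$-equivalence. Taking $N_k$-fixed points gives the same diagram for the $G/N_k$-algebra $A^{N_k}$ and its continuous Rokhlin map $\varphi|_{C(G/N_k)}$.

The class $[\ev_0][q]^{-1}$ is that of the averaging asymptotic morphism. For Hodgkin Lie groups, the proof of Theorem 3.2 of \cite{AK17} shows that this class is invertible. So the mapping cone $Z$ of $\ev_0$ satisfies $Z^{N_k}\cong0$ in $\KK^{G/N_k}$, and hence in $\KK^G$. The equivariant conditional expectations $Z\to Z^{N_k}$ converge to the identity. Thus $Z$ is the homotopy colimit of the $Z^{N_k}$ (Proposition 2.6 and Lemma 2.7 of \cite{MN06}), and $Z\cong0$ in $\KK^G$. This proves (2).

If $A$ is a Kirchberg algebra, then so is $A^\alpha$ \cite{Gar17}. The diagram shows that the $\KL$-actions of $A$ and $A^\alpha\otimes\cO(G)$ are isomorphic, preserving the unit classes. So (3) follows from Theorem \ref{thm:main} (1).

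Each of (2) and (3) implies (4). It remains to find $F$ and $e$ as in Lemma \ref{lem:idem} when $G$ is not pro-Hodgkin. We use the identity $\tilde z[c]=T(z[c])[c]$ for $z\in\KL(TF,F)$.

Suppose that $G$ is disconnected. Take $F$ with $\K_0(F)=\quot$, $\K_1(F)=0$ and $[1_F]=0$. Then $\KL(TF,F)=\Hom(\K^0(G)\otimes\quot,\quot)$. Let $\tau$ send a vector bundle to the Haar integral of its rank function. The Haar measure is idempotent under convolution, so $\tau\tilde\tau=\tau$ and $\tilde\tau$ is idempotent. Since $\tau[c]=\id_F$, we have $\tilde\tau[c]=[c]$. The characteristic function of a proper open subgroup shows that $\tau\ne[\varepsilon]$. So $e:=\id-\tilde\tau$ is as required.

Suppose that $G$ is connected. Take $p$ and $L$ from Lemma \ref{lem:line}. Let $F:=F^{(p)}$ and $c_L:=[L]\otimes\id_F\in\KK(F,TF)$. In the $\zahl/p$-vector space $\K_0(TF)$, the classes $1$ and $[L]$ are distinct and have the same nonzero image under $\varepsilon$. So they are linearly independent. By the UCT there is $z\in\KL(TF,F)$ with $z[c]=0$ and $zc_L=\id_F$. The multiplicativity of $L$ gives $[\Delta]c_L=T(c_L)c_L$. Hence
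\[
\tilde z[c]=0,\qquad \tilde zc_L=T(zc_L)c_L=c_L .
\]

Fix a Lie approximation $(G_k)$. By \eqref{eq:UMCT}, the ring of morphisms $TF\to TF$ is
\[
\KL(TF,F)=\varprojlim\KK(C(G_k,F),F).
\]
The $k$-th term is the corresponding ring for $G_k$, which is finite, and the restriction maps are ring homomorphisms. In a finite ring, the powers of an element with exponents $n!$ are eventually equal to an idempotent. So $\tilde z^{\,n!}$ converges in this profinite ring to an idempotent $e$. Both $[c]$ and $c_L$ factor through some $C(G_k,F)$. Therefore $[\varepsilon]e[c]=0$ and $[\varepsilon]ec_L=\id_F$. Thus $e[c]=0$ and $e\neq0$.
\end{proof}

\end{document}
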